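\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{theo}[propo]{Theorem}
\newtheorem{corol}[propo]{Corollary}
\newtheorem{prob}[propo]{Problem}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbf{G}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ind}{\mathop{\rm Ind}\nolimits}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}
\newcommand{\fix}{\mathop{\rm fix}\nolimits}

\begin{document}

\title[Characters regular on a maximal unipotent subgroup]{Characters of finite groups of Lie type that are regular on a maximal unipotent subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Groups of Lie type; Steinberg character; Sylow subgroups; Green functions; Binary partitions}
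\subjclass[2020]{20C33, 20C15, 05E05}

\begin{abstract}
The Steinberg character of a finite group of Lie type of characteristic $p$ restricts to the regular character of a Sylow $p$-subgroup. The other characters with this property have been determined only for groups of small rank. We classify them for $GL_n(q)$, for all $n$ and $q$, and for $SL_n(q)$ when $n$ is odd or $q$ is even. The answer is given in terms of the partitions of $n$ into powers of $2$.

We also construct reducible characters with this property for all unitary, symplectic and odd-dimensional orthogonal groups, and for $D_4(q)$ and $F_4(q)$ with $q\geq 11$. In particular, such characters exist in every rank and over every finite field.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $U$ a Sylow $p$-subgroup of $G$. If a character of $G$ vanishes on $U\setminus\{1\}$, then its degree is a multiple of $|U|$. The degree equals $|U|$ exactly when the restriction to $U$ is the regular character of $U$, and then the character is called \emph{$Syl_p$-regular}. It is called \emph{Steinberg-like} if, in addition, it vanishes at every element of order divisible by $p$. Here and below, characters are allowed to be reducible. Both notions arise in the study of projective modules of the least possible dimension, see \cite{MW,Za,MZ}.

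Suppose that $G$ is of Lie type in characteristic $p$. Then the Steinberg character $St_G$ has both properties, and one asks to what extent they characterize it. Pellegrini and Zalesski \cite{PZ} determined the Steinberg-like characters of the simple groups of Lie type, apart from five families which were later treated by Malle and Zalesski \cite{MZ}. Except for some groups of small rank, $St_G$ is the only one. The $Syl_p$-regular characters were determined in \cite{PZ} only for groups of small rank. As far as we know, the following problem has not been solved for any family of unbounded rank.

\begin{prob}\label{prob1}
Determine the $Syl_p$-regular characters of the finite groups of Lie type of characteristic $p$. In particular, are they all irreducible when the group is quasi-simple of large rank?
\end{prob}

Our main result solves this problem for the general linear groups. To state it we recall Green's parametrization \cite{Gr}. A \emph{label} is a function $\lam$ which assigns a partition $\lam(o)$ to every orbit $o$ of the map $t\mapsto t^q$ on $\overline{\F}_q^{\times}$, in such a way that $\sum_o |o|\cdot|\lam(o)|=n$. Its \emph{support} is the set of orbits with $\lam(o)\neq\emptyset$. The irreducible characters $\chi_\lam$ of $GL_n(q)$ are indexed by the labels. We use the convention of \cite[Ch.~IV]{Mac}: on the orbit $\{1\}$, the row $(n)$ gives the Steinberg character and the column $(1^n)$ gives the trivial character.

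We call a label \emph{dyadic} if its support can be numbered $o_1,\ldots,o_r$ so that, with $d_i=|o_i|$ and $k_i=|\lam(o_i)|$, the following hold:
\begin{itemize}
\item[(i)] $d_1<\cdots<d_r$ are powers of $2$;
\item[(ii)] each $\lam(o_i)$ is the row $(k_i)$ or the column $(1^{k_i})$;
\item[(iii)] if $i<r$ and $\lam(o_i)$ is a row, then $k_id_i<d_{i+1}$.
\end{itemize}
A partition is \emph{binary} if its parts lie in $\{1,2,4,\ldots\}$. Let $\B_n$ be the set of binary partitions of $n$. For a dyadic label $\lam$, let $\B(\lam)\subseteq\B_n$ be the set of all partitions
$$d_1\beta_1\cup\cdots\cup d_r\beta_r,$$
where $\beta_i$ runs over $\B_{k_i}$ if $\lam(o_i)$ is a row, and $\beta_i=(1^{k_i})$ if it is a column. Here $d\beta$ is obtained by multiplying every part of $\beta$ by $d$.

\begin{theo}\label{th1}
Let $G=GL_n(q)$, or let $G=SL_n(q)$ with $n$ odd or $q$ even. A character of $G$ is $Syl_p$-regular if, and only if, it is the restriction to $G$ of a sum $\chi_{\lam_1}+\cdots+\chi_{\lam_t}$, where the labels $\lam_i$ are dyadic and $\B_n$ is the disjoint union of $\B(\lam_1),\ldots,\B(\lam_t)$.
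\end{theo}

\begin{corol}\label{cor1}
Let $G$ be as in Theorem {\rm\ref{th1}} and let $\chi$ be a $Syl_p$-regular character of $G$.
\begin{itemize}
\item[(1)] $\chi$ is multiplicity free. If it is reducible, it has a constituent of degree $1$.
\item[(2)] $\chi$ has at most $|\B_n|$ irreducible constituents. For all $n$ and $q$ this bound is attained by a character whose kernel contains $Z(G)$.
\end{itemize}
\end{corol}

By a theorem of Mahler \cite{Mah}, $\log|\B_n|\sim(\log n)^2/(2\log 2)$. So the number of constituents is not bounded by any polynomial in the rank. The answer to the question in Problem \ref{prob1} is negative for three further classical families as well.

\begin{theo}\label{th2}
Each of the following groups has a reducible $Syl_p$-regular character, where $p$ is the prime dividing $q$:
\begin{itemize}
\item[(1)] $SL_n(q)$ and $SU_n(q)$, for $n\geq2$ and all $q$;
\item[(2)] $Sp_{2n}(q)$ and $\Omega_{2n+1}(q)$, for $n\geq 2$ and all $q$;
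\item[(3)] $P\Omega_8^+(q)$ and $F_4(q)$, for $q\geq 11$.
\end{itemize}
\end{theo}

The characters are given explicitly in Propositions \ref{unit}, \ref{symp} and \ref{exc}. These results do not solve Problem \ref{prob1} for every type. Outside the groups of Theorem \ref{th1} we prove existence, but give no classification. We also do not decide whether reducible $Syl_p$-regular characters exist in types $D_n$ $(n\geq5)$, ${}^2D_n$ $(n\geq 4)$, $E_6$, ${}^2E_6$, $E_7$ and $E_8$.

Binary partitions are known to occur in a related setting: for $q$ odd, they count the $2$-modular composition factors of the Steinberg module of $GL_n(q)$, see \cite{Sz,Ge}. We make no use of modular representations. Our tools are Green functions, symmetric functions and, for Theorem \ref{th2}(3), Solomon's formula for the sign character of a Weyl group \cite{So}.

Section \ref{sec2} collects the facts we need on character values at unipotent elements. Theorem \ref{th1} and Corollary \ref{cor1} are proved in Section \ref{sec3}. The other classical groups are treated in Section \ref{sec4}, and the types $D_4$ and $F_4$ in Section \ref{sec5}. Theorem \ref{th2} is deduced in Section \ref{sec6}.

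\section{Values at the unipotent elements}\label{sec2}

Let $\G$ be a connected reductive group defined over $\F_q$, with Frobenius map $F$, Weyl group $W$ and dual group $\G^*$, and let $G=\G^F$. As usual, $\ep_\G=(-1)^r$, where $r$ is the $\F_q$-rank of $\G$. For a class function $\phi$ on $G$, we denote by $\phi^u$ its restriction to the set of unipotent elements. Thus a character $\chi$ is $Syl_p$-regular if and only if $\chi^u=St_G^u$.

Let $\T$ be an $F$-stable maximal torus of $\G$ and $\theta$ a linear character of $\T^F$. The function
$$\rho_\T=\ep_\G\ep_\T\,R_\T^\G(\theta)^u$$
does not depend on $\theta$. Up to sign, it is the Green function of $\T$. If $\T=\T_w$ is a torus of type $w\in W$, we write $\rho_w$ for $\rho_\T$. By the orthogonality relations \cite[\S7.6]{Ca}, the functions $\rho_\T$ attached to tori in different $G$-classes are linearly independent. By \cite[12.13 and 12.18]{DM},
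\begin{equation}\label{eqSt}
1_G=\frac1{|W|}\sum_{w\in W}R_{\T_w}^\G(1),\qquad
St_G=\frac1{|W|}\sum_{w\in W}\ep_\G\ep_{\T_w}R_{\T_w}^\G(1).
\end{equation}
In particular, $St_G^u$ is the average of the functions $\rho_w$.

The following is a standard consequence of Lusztig's theory.

\begin{lemma}\label{levi}
Let $\LL$ be an $F$-stable Levi subgroup of $\G$ whose dual $\LL^*$ equals $C_{\G^*}(s)$ for some $F$-stable semisimple element $s$. Let $\psi$ be a unipotent character of $\LL^F$ of the form
$$\psi=\sum_i c_i\,\ep_\LL\ep_{\T_i}R_{\T_i}^\LL(1).$$
Then the Lusztig series of $s$ contains an irreducible character $\chi$ of $G$ such that $\chi^u=\sum_i c_i\rho_{\T_i}$ and $\chi(1)=|G:\LL^F|_{p'}\,\psi(1)$.
\end{lemma}

\begin{proof}
As $s$ is central in $\LL^*$, it determines a linear character $\hat s$ of $\LL^F$, trivial at the unipotent elements. By \cite[13.25 and 13.30]{DM}, $\chi=\ep_\G\ep_\LL R_\LL^\G(\hat s\psi)$ is an irreducible character in the series of $s$. It has the stated degree by the degree formula for Lusztig induction. We have $\hat s\cdot R_{\T_i}^\LL(1)=R_{\T_i}^\LL(\hat s|_{\T_i^F})$. Hence, by transitivity,
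$$\chi=\sum_i c_i\,\ep_\G\ep_{\T_i}R_{\T_i}^\G(\hat s|_{\T_i^F}),$$
and the formula for $\chi^u$ follows.
\end{proof}

\section{Linear groups}\label{sec3}

We use the notation of \cite[Ch.~I]{Mac} for symmetric functions in infinitely many variables $x_1,x_2,\ldots$. So $m_\nu$, $p_\nu$ and $s_\nu$ are the monomial, power sum and Schur functions, $h_k=s_{(k)}$ and $e_k=s_{(1^k)}$. We write $f(x^d)$ for $f(x_1^d,x_2^d,\ldots)$, and $\ell(\nu)$ for the number of parts of $\nu$.

The classes of maximal tori of $GL_n(q)$ are indexed by the partitions $\nu$ of $n$. Let $\Phi$ be the linear map on symmetric functions of degree $n$ given by $\Phi(p_\nu)=\rho_\nu$. It is injective, because the $\rho_\nu$ are linearly independent. For a label $\lam$ put
$$f_\lam=\prod_o s_{\lam(o)}(x^{|o|}).$$
All monomials have non-negative coefficients in $f_\lam$.

\begin{lemma}\label{green}
We have $\chi_\lam^u=\Phi(f_\lam)$ for every label $\lam$. In particular, $St^u=\Phi(h_n)$.
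\end{lemma}

\begin{proof}
This is a form of Green's theorem. Let $\mu$ be a partition of $k$, and write $s_\mu=\sum_\nu c_{\mu\nu}p_\nu$. With our convention, the unipotent character of $GL_k(q^d)$ attached to $\mu$ is $\sum_\nu c_{\mu\nu}(-1)^{k-\ell(\nu)}R_{\T_\nu}(1)$, see \cite[Ch.~15]{DM}. The character $\chi_\lam$ is obtained as in Lemma \ref{levi} from the Levi subgroup $\prod_o GL_{|\lam(o)|}(q^{|o|})$ and the product of the unipotent characters attached to the $\lam(o)$. A torus of type $\nu$ in $GL_k(q^d)$ has type $d\nu$ in $GL_{kd}(q)$, and $p_\nu(x^d)=p_{d\nu}$. So Lemma \ref{levi} gives the claim.
\end{proof}

For a partition $\nu$, let $\beta(\nu)$ be the binary partition obtained by writing each part of $\nu$ as a sum of distinct powers of $2$. If $\nu$ is binary then $\beta(\nu)=\nu$, and otherwise $\ell(\beta(\nu))>\ell(\nu)$. For a binary partition $\beta$ having $k_j$ parts equal to $2^j$, put
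$$a_\beta=\prod_{j\geq0}e_{k_j}(x^{2^j}).$$
A term of this product is a choice of sets $X_j$ of $k_j$ variables each. The resulting monomial determines the sets, since $X_j$ consists of the variables whose exponent has $j$-th binary digit equal to $1$. Therefore
\begin{equation}\label{atom}
a_\beta=\sum_{\beta(\nu)=\beta}m_\nu\qquad\textrm{and}\qquad h_n=\sum_{\beta\in\B_n}a_\beta .
\end{equation}

\begin{lemma}\label{dy}
If $\lam$ is dyadic, then $f_\lam=\sum_{\beta\in\B(\lam)}a_\beta$.
\end{lemma}

\begin{proof}
We have $e_k(x^d)=a_{d(1^k)}$ and, by \eqref{atom}, $h_k(x^d)=\sum_{\beta\in\B_k}a_{d\beta}$ whenever $d$ is a power of $2$. So $f_\lam$ is the sum of the products $a_{d_1\beta_1}\cdots a_{d_r\beta_r}$ over the choices of $\beta_1,\ldots,\beta_r$ allowed in the definition of $\B(\lam)$. By conditions (i) and (iii), the parts of $d_i\beta_i$ are at least $d_i$ and, if $i<r$, less than $d_{i+1}$. Hence the product equals $a_\beta$ for $\beta=\bigcup_i d_i\beta_i$, and different choices give different partitions $\beta$.
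\end{proof}

For a label $\lam$, let $\nu(\lam)$ be the partition of $n$ to which each orbit $o$ contributes $|\lam(o)|$ parts equal to $|o|$.

\begin{lemma}\label{coef}
Let $\lam$ be a label.
\begin{itemize}
\item[(1)] If $m_\mu$ occurs in $f_\lam$, then $\ell(\mu)\leq\ell(\nu(\lam))$.
\item[(2)] Let $r_d$ be the number of orbits of size $d$ in the support of $\lam$, and $t_o$ the number of standard tableaux of shape $\lam(o)$. The coefficient of $m_{\nu(\lam)}$ in $f_\lam$ is at least $\prod_d r_d!\cdot\prod_o t_o$.
\item[(3)] Suppose that the sizes of all orbits in the support are powers of $2$, and that every monomial has coefficient at most $1$ in $f_\lam$. Then $\lam$ is dyadic.
\end{itemize}
\end{lemma}

\begin{proof}
(1) A monomial of $s_{\lam(o)}(x^{|o|})$ involves at most $|\lam(o)|$ variables.

(2) Fix a monomial with exponents $\nu(\lam)$. For each $d$, distribute the variables of exponent $d$ among the $r_d$ orbits of size $d$, giving $|\lam(o)|\geq1$ of them to the orbit $o$. This can be done in at least $r_d!$ ways. A square-free monomial of degree $|\lam(o)|$ has coefficient $t_o$ in $s_{\lam(o)}$, so each distribution of all the variables contributes $\prod_o t_o$.

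(3) By (2), all $r_d\leq1$ and all $t_o=1$. This gives conditions (i) and (ii). Suppose that (iii) fails, so $\lam(o_i)=(k_i)$ and $k_id_i\geq d$, where $d=d_{i+1}$. As $d_i$ divides $d$, the factor $h_{k_i}(x^{d_i})$ contains $x_1^dM$ and $x_2^dM$ for some monomial $M$ in $x_3,x_4,\ldots$. Likewise $s_{\lam(o_{i+1})}(x^d)$ contains $x_2^dN$ and $x_1^dN$ for some monomial $N$ in $x_3,x_4,\ldots$. So $x_1^dx_2^dMN$ has coefficient at least $2$ in the product of these two factors. The remaining factors of $f_\lam$ are non-zero with non-negative integer coefficients. Hence $f_\lam$ has a coefficient at least $2$, a contradiction.
\end{proof}

To pass to $SL_n(q)$ we use Clifford theory. The group $\F_q^\times$ acts on the orbits by multiplication, and the induced action on labels corresponds to multiplying $\chi_\lam$ by the characters of $GL_n(q)/SL_n(q)$. Let $A_\lam$ be the stabilizer of $\lam$. As the quotient is cyclic, the restriction of $\chi_\lam$ to $SL_n(q)$ is the sum of $|A_\lam|$ distinct irreducible characters, which are conjugate under $GL_n(q)$. An element $z\in A_\lam$ preserves a multiset of $n$ elements of $\overline{\F}_q^\times$, and comparing products gives $z^n=1$. So $|A_\lam|$ divides $\gcd(n,q-1)$. In the same way, if $z$ fixes an orbit $o$ then $z^{|o|}=1$.

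\begin{proof}[Proof of Theorem {\rm\ref{th1}}]
Let $\lam_1,\ldots,\lam_t$ be dyadic. The $a_\beta$ are linearly independent. So, by Lemma \ref{dy} and \eqref{atom}, we have $\sum_i f_{\lam_i}=h_n$ if and only if $\B_n$ is the disjoint union of the sets $\B(\lam_i)$. By Lemma \ref{green} and the injectivity of $\Phi$, this is the condition for $\sum_i\chi_{\lam_i}$ to be $Syl_p$-regular. As $G$ contains all unipotent elements of $GL_n(q)$, it remains to show that every irreducible constituent of a $Syl_p$-regular character of $G$ is the restriction of some $\chi_\lam$ with $\lam$ dyadic.

Let $\chi=\chi_1+\cdots+\chi_t$ be $Syl_p$-regular, with the $\chi_i$ irreducible and not necessarily distinct. Choose $\lam_i$ such that $\chi_i$ is a constituent of $\chi_{\lam_i}|_G$, and let $c_i$ be the number of constituents of this restriction. By our hypothesis on $G$, every $c_i$ is odd. The average of the $GL_n(q)$-conjugates of $\chi_i$ is $c_i^{-1}\chi_{\lam_i}|_G$. Averaging the equality $\chi^u=St^u$ and using Lemma \ref{green}, we obtain
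\begin{equation}\label{tile}
\sum_{i=1}^t\frac1{c_i}f_{\lam_i}=h_n .
\end{equation}
Every monomial of degree $n$ has coefficient $1$ on the right, and all terms on the left have non-negative coefficients.

Call an index $i$ \emph{good} if $c_i=1$ and $\lam_i$ is dyadic. Suppose that some index is not good. Among such indices choose $i$ with $\ell(\nu(\lam_i))$ as large as possible, and put $\nu=\nu(\lam_i)$.

We claim that $\nu$ is binary. If not, then $\beta=\beta(\nu)$ has more parts than $\nu$. By \eqref{tile}, $m_\beta$ occurs in some $f_{\lam_j}$. Lemma \ref{coef}(1) gives $\ell(\nu(\lam_j))\geq\ell(\beta)>\ell(\nu)$, so $j$ is good, and in particular $j\neq i$. By Lemma \ref{dy} and \eqref{atom} we have $\beta\in\B(\lam_j)$, and hence $m_\nu$ has coefficient $1$ in $f_{\lam_j}$. By Lemma \ref{coef}(2) it also has a positive coefficient in $f_{\lam_i}$. As $c_j=1$, this contradicts \eqref{tile}, and the claim is proved.

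Thus the size of every orbit in the support of $\lam_i$ is a power of $2$. Suppose that $c_i>1$. Then $G=SL_n(q)$ and $c_i=|A_{\lam_i}|\geq3$. A non-identity element of $A_{\lam_i}$ has odd order, so it fixes no orbit in the support. Hence the support contains $c_i$ orbits of equal size. By Lemma \ref{coef}(2), the coefficient of $m_\nu$ in $c_i^{-1}f_{\lam_i}$ is at least $(c_i-1)!\geq2$, contrary to \eqref{tile}.

So $c_i=1$, and \eqref{tile} shows that all coefficients of $f_{\lam_i}$ are at most $1$. By Lemma \ref{coef}(3), $\lam_i$ is dyadic. Then $i$ is good, which is the final contradiction.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor1}}]
By the proof above, the irreducible constituents of $\chi$ are the characters $\chi_{\lam_i}|_G$, and the non-empty sets $\B(\lam_i)$ partition $\B_n$. So there are at most $|\B_n|$ constituents, and they are distinct because the functions $f_{\lam_i}$ are distinct.

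Let $(1^n)\in\B(\lam_i)$. Then $\lam_i$ is supported on a single orbit, of size $1$. If its value is $(n)$, then $\B(\lam_i)=\B_n$ and $\chi$ is irreducible. Otherwise its value is $(1^n)$ and $\chi_{\lam_i}$ has degree $1$.

It remains to attain the bound. Let $O_1=\{1\}$. For $d=2,4,8,\ldots$ let $O_d$ be the orbit of an element of order $q^{d/2}+1$. It has size $d$, and the product of its elements is $1$, since they come in inverse pairs. For $\beta\in\B_n$ define $\lam_\beta(O_d)=(1^k)$, where $k$ is the number of parts of $\beta$ equal to $d$, and let $\lam_\beta$ be empty on all other orbits. Then $\lam_\beta$ is dyadic and $\B(\lam_\beta)=\{\beta\}$. So $\sum_\beta\chi_{\lam_\beta}$ is $Syl_p$-regular. Each summand lies in the Lusztig series of an element of determinant $1$, and therefore has the scalar matrices in its kernel.
\end{proof}

We give some examples. The identity $h_n=\sum_k e_{n-2k}(x)h_k(x^2)$ yields a $Syl_p$-regular character of $GL_n(q)$ with $\lfloor n/2\rfloor+1$ constituents. For $GL_4(2)$ their degrees are $1$, $35$ and $28$. The character constructed in the last proof has constituents of degrees $1$, $35$, $7$ and $21$.

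For $n=6$ the sets $\B(\lam)$ are $\B_6$, its six one-element subsets, and
$$\{(2^2,1^2),(4,1^2)\},\qquad\{(4,1^2),(4,2)\},\qquad\{(4,2),(2^3)\}.$$
So the reducible $Syl_p$-regular characters of $GL_6(q)$ correspond to five decompositions of $\B_6$.

The hypothesis on $SL_n(q)$ in Theorem \ref{th1} cannot be dropped. For $q$ odd, the group $SL_2(q)$ has a $Syl_p$-regular character with constituents of degrees $(q+1)/2$ and $(q-1)/2$. When $n$ is even and $q$ is odd, the theorem still describes the $Syl_p$-regular characters of $SL_n(q)$ that are invariant under $GL_n(q)$, since the invariant characters are exactly the restrictions of characters of $GL_n(q)$.

\section{Unitary, symplectic and orthogonal groups}\label{sec4}

Let $G=GU_n(q)$ with $n\geq2$. Its maximal tori $\T_w$ are indexed by $w\in\Sym_n$ in such a way that a cycle of length $k$ contributes a cyclic factor of order $q^k-(-1)^k$. The $\F_q$-rank of $\T_w$ is the number of cycles of even length, so $\ep_{\T_w}=\sgn(w)$. Put
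$$\tau_n(w)=1-\fix(w),$$
where $\fix(w)$ is the number of fixed points of $w$. Thus $-\tau_n$ is the irreducible character of $\Sym_n$ attached to $(n-1,1)$.

\begin{propo}\label{unit}
Let $G=GU_n(q)$ with $n\geq 2$. Then
$$\psi=\frac1{n!}\sum_{w\in\Sym_n}\tau_n(w)\,\ep_\G\ep_{\T_w}R_{\T_w}^\G(1)$$
is a unipotent character of $G$. Moreover, $G$ has an irreducible character $\chi$ of degree $q^{(n-1)(n-2)/2}(q^n-(-1)^n)/(q+1)$ such that $\chi+\psi$ is $Syl_p$-regular.
\end{propo}

\begin{proof}
Let $s={\rm diag}(1,\ldots,1,\zeta)$, where $\zeta$ has order $q+1$. Apply Lemma \ref{levi} to the Levi subgroup $GU_{n-1}(q)\times GU_1(q)$ and its Steinberg character. By \eqref{eqSt}, we obtain an irreducible character $\chi$ of the stated degree with
$$\chi^u=\frac1{(n-1)!}\sum_{w\in\Sym_{n-1}}\rho_w=\frac1{n!}\sum_{w\in\Sym_n}\fix(w)\rho_w .$$
Hence $\chi^u+\psi^u=St_G^u$.

The function $w\mapsto\tau_n(w)\ep_\G\ep_{\T_w}$ is, up to sign, an irreducible character of $\Sym_n$. By the theorem of Lusztig and Srinivasan \cite{LS} (see also \cite[15.8]{DM}), one of $\pm\psi$ is therefore a unipotent character. Since $q^n+1<(q+1)q^{n-1}$, we have $\chi(1)<q^{n(n-1)/2}=St_G(1)$. So $\psi(1)>0$, and the sign is $+$.
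\end{proof}

\begin{propo}\label{symp}
Let $G=Sp_{2n}(q)$ or $SO_{2n+1}(q)$. Then $G$ has distinct irreducible characters $\chi_0=1_G,\chi_1,\ldots,\chi_n$, of degrees
$$\chi_m(1)=q^{m(m-1)/2}\prod_{i=1}^m\frac{q^{2(n-m+i)}-1}{q^i-(-1)^i},$$
whose sum is $Syl_p$-regular.
\end{propo}

\begin{proof}
We view $W$ as the group of signed permutations of a basis $v_1,\ldots,v_n$ of $\mathbb{R}^n$. As $\G$ is split, $\ep_\G\ep_{\T_w}=\det w$.

Let $\zeta$ have order $q+1$, so that $\zeta\neq\zeta^{-1}$. For $0\leq m\leq n$, let $s_m$ be an $F$-stable semisimple element of $\G^*$ with eigenvalues $\zeta$ and $\zeta^{-1}$, each of multiplicity $m$, and with all other eigenvalues equal to $1$. Its centralizer is a Levi subgroup. The dual Levi subgroup $\LL_m$ satisfies $\LL_m^F=GU_m(q)\times G_{n-m}$, where $G_{n-m}$ is the group of the same type as $G$ and of rank $n-m$. Put $y_m=v_1+\cdots+v_m$. The types of the maximal tori of $\LL_m$ form the coset
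$$C_m=\{w\in W: wy_m=-y_m\}$$
of the stabilizer of $y_m$ in $W$.

Let $Y$ be the set of vectors with all coordinates in $\{0,1,-1\}$. For $y\in Y$, let $V_y$ be the span of those $v_i$ at which $y$ has coordinate $0$. It is $w$-stable whenever $wy=-y$. Apply Lemma \ref{levi} to the product of the Steinberg character of $GU_m(q)$ and the trivial character of $G_{n-m}$. Using \eqref{eqSt} in the two factors, we obtain an irreducible character $\chi_m$ of the stated degree with
$$\chi_m^u=\frac1{|C_m|}\sum_{w\in C_m}\det(w|V_{y_m})\,\rho_w .$$
The $\chi_m$ lie in different Lusztig series, so they are distinct.

The $W$-orbit of $y_m$ has size $|W|/|C_m|$, and consists of the vectors in $Y$ with exactly $m$ non-zero coordinates. Since $\rho_w$ depends only on the conjugacy class of $w$, averaging over this orbit and summing over $m$ gives
$$\sum_{m=0}^n\chi_m^u=\frac1{|W|}\sum_{w\in W}N(w)\rho_w,\qquad\textrm{where}\quad N(w)=\sum_{y\in Y,\ wy=-y}\det(w|V_y).$$
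It suffices to prove that $N(w)=1$ for all $w$.

The number $N(w)$ is the product of the corresponding numbers for the cycles of $w$. So we may assume that $w$ is a single signed cycle of length $n$, with characteristic polynomial $t^n-\eta$, where $\eta=\pm1$. Then $\det w=(-1)^{n-1}\eta$, and $-1$ is an eigenvalue of $w$ if and only if $\det w=-1$. If $\det w=1$, only $y=0$ contributes, and $N(w)=1$. If $\det w=-1$, the $(-1)$-eigenspace is spanned by a vector with all coordinates $\pm1$. This vector and its negative contribute $1$ each, and $y=0$ contributes $-1$. So again $N(w)=1$.
\end{proof}

For instance, the degrees are $1$, $5$, $10$ for $Sp_4(2)$, and $1$, $21$, $210$, $280$ for $Sp_6(2)$.

\section{Groups of type $D_4$ and $F_4$}\label{sec5}

\begin{propo}\label{exc}
Let $\G$ be split and adjoint of type $D_4$ or $F_4$, and let $q\geq11$. Then $G$ has a $Syl_p$-regular character which is a sum of $7$, respectively $12$, irreducible characters.
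\end{propo}

\begin{proof}
In both cases $-1\in W$. We take the root system relative to a torus of type $-1$, and number the simple roots as in Bourbaki. So the node $2$ is central in $D_4$, and the double bond of $F_4$ joins the nodes $2$ and $3$. Every subset $I\subseteq\{1,2,3,4\}$ defines an $F$-stable Levi subgroup $\LL_I$, whose maximal tori have the types $-y$ with $y\in W_I$.

We first check the hypothesis of Lemma \ref{levi}. Let $\omega$ be the sum of the fundamental coweights of $\G^*$ corresponding to the nodes outside $I$. Put $\gamma=\omega$ in type $F_4$ and $\gamma=2\omega$ in type $D_4$. Then $\gamma$ is a cocharacter of the dual torus. If $\zeta$ has order $q+1$, the element $s=\gamma(\zeta)$ is $F$-stable. The highest root has height $11$ in $F_4$ and $5$ in $D_4$. So every positive root $\alpha$ outside $\LL_I^*$ satisfies $1\leq\langle\alpha,\gamma\rangle\leq11<q+1$, whence $\alpha(s)\neq1$. As $\G^*$ is simply connected, $C_{\G^*}(s)$ is connected, and therefore equals $\LL_I^*$.

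Call a class function $g$ on $W_I$ \emph{admissible} if
$$\frac1{|W_I|}\sum_{y\in W_I}g(y)\,\ep_{\LL_I}\ep_{\T_{-y}}R_{\T_{-y}}^{\LL_I}(1)$$
is a unipotent character of $\LL_I^F$. In that case Lemma \ref{levi} gives an irreducible character $\chi$ of $G$ with
$$\chi^u=\frac1{|W|}\sum_{y\in W}(\Ind_{W_I}^Wg)(y)\,\rho_{-y}.$$
By \eqref{eqSt}, it is enough to write $1_W$ as a sum of $7$, respectively $12$, functions induced from admissible ones.

Let $N_I$ be the number of positive roots of $\LL_I$, and let $w_I$ and $\sgn_I$ be the longest element and the sign character of $W_I$. A torus of type $-w_I$ is maximally split in $\LL_I$, so $\ep_{\LL_I}\ep_{\T_{-y}}=(-1)^{N_I}\sgn_I(y)$. By the formula for the trivial character in \eqref{eqSt}, the function $\sigma_I=(-1)^{N_I}\sgn_I$ is admissible.

Unipotent characters, and their expressions in terms of the $R_\T(1)$, depend only on the root system with its $F$-action, and they are compatible with direct products. A component of $\LL_I$ of type $A_{k-1}$ is of unitary type. So $\tau_k$ is admissible on $W_I\cong\Sym_k$ by Proposition \ref{unit}, and $\tau_3\times\tau_2$ is admissible on $W_I\cong\Sym_3\times\Sym_2$.

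Solomon's formula \cite{So}, multiplied by the sign character, reads
$$1_W=\sum_I S_I,\qquad\textrm{where}\quad S_I=(-1)^{|I|}\Ind_{W_I}^W\sgn_I .$$
If $N_I\equiv|I|\pmod2$, then $S_I$ is induced from $\sigma_I$. It remains to group the other terms suitably.

In type $F_4$ the congruence holds for the eight sets
$$\emptyset,\ \{2\},\ \{3\},\ \{2,3\},\ \{2,4\},\ \{1,2,3\},\ \{2,3,4\},\ \{1,2,3,4\},$$
for which $N_I=0,1,1,4,2,9,9,24$. We have $\Ind_{\Sym_2}^{\Sym_3}\sgn=\sgn-\tau_3$ and $\tau_2=-\sgn$. Hence each of $S_{\{1\}}+S_{\{1,2\}}$ and $S_{\{4\}}+S_{\{3,4\}}$ is induced from $\tau_3$, and each of $S_{\{1,4\}}+S_{\{1,2,4\}}$ and $S_{\{1,3\}}+S_{\{1,3,4\}}$ is induced from $\tau_3\times\tau_2$. This accounts for all sixteen subsets and gives $12$ summands.

In type $D_4$ the congruence holds for $\emptyset$, $\{2\}$, $\{1,3,4\}$ and $\{1,2,3,4\}$, for which $N_I=0,1,3,12$. The other twelve terms form the three sums
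$$S_{\{a\}}+S_{\{a,2\}}+S_{\{a,b\}}+S_{\{a,2,b\}},\qquad(a,b)\in\{(1,3),(3,4),(4,1)\}.$$
Each is induced from the class function on $W_{\{a,2,b\}}\cong\Sym_4$ with Frobenius characteristic $-e_2e_1^2+e_3e_1+e_2^2-e_4$. By Pieri's rule this equals $-s_{(3,1)}$, so the class function is $\tau_4$. This gives $7$ summands.
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{sec6}

The restriction of a reducible $Syl_p$-regular character to a subgroup of index prime to $p$ is again reducible and $Syl_p$-regular. Since $|\B_n|\geq2$ for $n\geq2$, Corollary \ref{cor1} provides such a character for $GL_n(q)$, and Proposition \ref{unit} provides one for $GU_n(q)$. Restricting to $SL_n(q)$ and $SU_n(q)$ proves (1).

Part (2) follows from Proposition \ref{symp}. Indeed, $\Omega_{2n+1}(q)$ has index $2$ in $SO_{2n+1}(q)$ for $q$ odd, and is isomorphic to $Sp_{2n}(q)$ for $q$ even. Finally, $P\Omega_8^+(q)$ has index $\gcd(2,q-1)^2$ in the adjoint group of type $D_4$, so (3) follows from Proposition \ref{exc}. \qed

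\begin{thebibliography}{99}

\bibitem{Ca} R.W. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, New York, 1985.

\bibitem{DM} F. Digne and J. Michel, \emph{Representations of finite groups of Lie type}, London Math. Soc. Student Texts 21, Cambridge Univ. Press, Cambridge, 1991.

\bibitem{Ge} M. Geck, On the $\ell$-modular composition factors of the Steinberg representation, \emph{J. Algebra} 475 (2017), 370--391.

\bibitem{Gr} J.A. Green, The characters of the finite general linear groups, \emph{Trans. Amer. Math. Soc.} 80 (1955), 402--447.

\bibitem{LS} G. Lusztig and B. Srinivasan, The characters of the finite unitary groups, \emph{J. Algebra} 49 (1977), 167--171.

\bibitem{Mac} I.G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ. Press, Oxford, 1995.

\bibitem{Mah} K. Mahler, On a special functional equation, \emph{J. London Math. Soc.} 15 (1940), 115--123.

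\bibitem{MW} G. Malle and Th. Weigel, Finite groups with minimal $1$-PIM, \emph{Manuscripta Math.} 126 (2008), 315--332.

\bibitem{MZ} G. Malle and A. Zalesski, Steinberg-like characters for finite simple groups, \emph{J. Group Theory} 23 (2020), 25--78; arXiv:1712.08401.

\bibitem{PZ} M.A. Pellegrini and A.E. Zalesski, On characters of Chevalley groups vanishing at the non-semisimple elements, \emph{Internat. J. Algebra Comput.} 26 (2016), 789--841; arXiv:1304.5086.

\bibitem{So} L. Solomon, The orders of the finite Chevalley groups, \emph{J. Algebra} 3 (1966), 376--393.

\bibitem{Sz} F. Szechtman, Modular reduction of the Steinberg lattice of the general linear group, \emph{J. Algebra Appl.} 7 (2008), 793--807.

\bibitem{Za} A.E. Zalesski, Low dimensional projective indecomposable modules for Chevalley groups in defining characteristic, \emph{J. Algebra} 377 (2013), 125--156.

\end{thebibliography}

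\end{document}
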